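\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}

\title{SPDEs on narrow domains and on graphs:\\ optimal noise and optimal rate of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a stochastic reaction-diffusion equation in a narrow channel whose width $\e$ goes to zero. We prove that it converges to its limiting equation, an SPDE on a graph in the classical setting, for every open set of finite measure and every additive noise with bounded covariance for which the equation is well posed in $L^2$. For all planar Lipschitz domains we find the optimal rate, in terms of the singular values of the noise. For white noise smoothed at scale $\delta$, we show that convergence holds if and only if $\e\log(1/\delta)\to0$, and that at the critical scale the limit has a different reaction term.
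\end{abstract}

\section{Introduction}

Fix a bounded planar domain $G$ and $\e\in(0,1]$. This paper is about the stochastic reaction-diffusion equation
\begin{equation}\label{intro1}
\left\{\begin{array}{l}
\displaystyle \frac{\pa u_\e}{\pa t}=\frac12\frac{\pa^2u_\e}{\pa x^2}+\frac1{2\e^2}\frac{\pa^2u_\e}{\pa y^2}+b(u_\e)+\frac{\pa w^Q}{\pa t}\quad\text{in }G,\\[4mm]
\displaystyle \frac{\pa u_\e}{\pa\nu_\e}=0\quad\text{on }\pa G,\qquad u_\e(0)=u_0,
\end{array}\right.
\end{equation}
where $\nu_\e$ is the conormal, $b:\R\to\R$ is Lipschitz continuous, and $w^Q=QW$, with $Q$ a bounded operator and $W$ a cylindrical Wiener process in $H=L^2(G)$. The substitution $y\mapsto\e y$ turns \eqref{intro1} into an equation for the Neumann Laplacian in the narrow channel $G_\e=\{(x,\e y):(x,y)\in G\}$, which may have wings and holes.

When $\e$ is small, the solution is almost constant on each connected component of each vertical section of $G$. For a smooth domain satisfying suitable geometric conditions, these components form a finite graph $\Gamma$, and Freidlin and Wentzell \cite{FW} proved that the slow part of the underlying reflected diffusion converges to a diffusion on $\Gamma$. Starting from this, Cerrai and Freidlin \cite[Theorem 7.2]{CF} showed that, if $Q$ is Hilbert--Schmidt, then
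\begin{equation}\label{intro2}
\lim_{\e\to0}\E\sup_{t\in[\tau,T]}|u_\e(t)-\bar u(t)|_H^p=0,\qquad 0<\tau<T,\quad p\geq1,
\end{equation}
where $\bar u$ solves an SPDE on $\Gamma$ and is regarded as a function on $G$. Cerrai and Hsu \cite[Theorem 3.1]{CH} extended \eqref{intro2}, for the same domains, to nonnegative $Q$ whose eigenvalues satisfy $\sum_n\la_n^r<\infty$ for some $r<\infty$. As far as we know this is the best available result. Neither paper gives a rate of convergence.

We first determine when \eqref{intro2} holds. In Theorem \ref{general} we prove it under the single condition
\begin{equation}\label{intro3}
\Tr\big[Q^\star(1-\Delta/2)^{-1}Q\big]<\infty,
\end{equation}
where $\Delta$ is the Neumann Laplacian of $G$. This condition is also necessary, because without it \eqref{intro1} has no mild solution in $H$. The set $G$ may be any open set of finite measure, and $x$ and $y$ may have any dimension. Here we use the variational description of the limit, which is due to Prizzi and Rybakowski \cite{PR} for deterministic equations in Lipschitz domains. The passage from semigroups to SPDEs follows the general pattern of \cite{CF} and \cite{KN}, but at the borderline \eqref{intro3} we replace the factorization method by a Gaussian maximal inequality.

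Our main result concerns the speed of convergence. Let $G$ be any bounded planar Lipschitz domain, possibly with infinitely many branches, and let $\la_1\geq\la_2\geq\cdots$ be the singular values of $Q$. We prove in Theorem \ref{rate} that
\begin{equation}\label{intro4}
\Big(\E\sup_{t\in[\tau,T]}|u_\e(t)-\bar u(t)|_H^p\Big)^{1/p}\leq c\,\rho_\e(Q)+c\,\e\Big(1+\frac{|u_0|_H}{\sqrt\tau}\Big),
\end{equation}
where
\begin{equation}\label{rho}
\rho_\e(Q):=\e\,\Big(\la_1^2\log\frac e\e+\sum_{n=1}^\infty\frac{\la_n^2}{1+\e n}\Big)^{1/2}.
\end{equation}
The rate is thus $\e\sqrt{\log(1/\e)}$ for the noise of \cite{CF}, and $\e^{1/2+1/r}$, $2<r<\infty$, for the noise of \cite{CH}. The quantity $\rho_\e(Q)$ is optimal for every such domain and every sequence of singular values (Theorem \ref{sharp}). Some regularity of $\pa G$ is needed, since for general open sets the convergence can be arbitrarily slow (Remark \ref{slow}).

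The main step towards \eqref{intro4} is a deterministic estimate for the semigroup $S_\e(t)$ of \eqref{intro1} and its limit $S_0(t)$, namely
\begin{equation}\label{intro5}
\|S_\e(t)-S_0(t)\|\leq\frac{c\,\e}{\sqrt t},\qquad\int_0^T|S_\e(t)f-S_0(t)f|_H^2\,dt\leq c\,\e^2|f|_H^2.
\end{equation}
Resolvent estimates with a rate are known for thin domains with regular connected sections \cite{HR,AS}, and for graph-like domains made of tubes and rescaled junctions \cite{Post,CEK}. We are not aware of any for general squeezed domains. The difficulty is that the natural corrector is not in $H^1$: the limiting flux jumps where the sections split or merge. We show that this flux has half a derivative in $x$, by an argument in the spirit of Savar\'e's translation method \cite{Sa}. We then regularize its stream function by one-sided averages, which preserve the boundary condition.

Finally, we turn to space-time white noise. It just fails \eqref{intro3} in the plane, although the equation on the graph is well posed. We smooth the noise at a scale $\delta\to0$ and assume that $\e\log(1/\delta)\to\kappa$. In Theorem \ref{white} we prove that \eqref{intro2} holds if and only if $\kappa=0$. For $0<\kappa<\infty$ the solutions converge weakly to the solution of the white noise equation on the graph with reaction term
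\begin{equation}\label{bkappa}
b_\kappa(\xi):=\E\,b\big(\xi+\sqrt{\kappa/2\pi}\,\mathcal N\big),\qquad\mathcal N\text{ standard normal}.
\end{equation}
A similar logarithmic transition was found by Hairer, Ryser and Weber \cite{HRW} for the Allen--Cahn equation on the two-dimensional torus with vanishing noise, where the limit is deterministic.

\section{Some notations and preliminary results}\label{sec2}

In this section $G$ is any nonempty open subset of $\R^{d_1}\times\R^{d_2}$ of finite measure, with points $(x,y)$. We write $\|\cdot\|$ and $\|\cdot\|_2$ for the operator and Hilbert--Schmidt norms, and $\mu_n(A)$ for the $n$-th largest eigenvalue of a compact operator $A\geq0$. The positive constants $c$ may depend on $G$, $b$, $p$ and $T$, but never on $\e$.

\subsection{The limiting semigroup}

On $V:=H^1(G)$ consider the form
\[a_\e(u,v)=\frac12\int_G\big(\nabla_xu\cdot\nabla_xv+\e^{-2}\nabla_yu\cdot\nabla_yv\big),\qquad a_\e(u):=a_\e(u,u).\]
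Let $A_\e\geq0$ be the associated self-adjoint operator in $H$, and set $S_\e(t)=e^{-tA_\e}$ and $R_\e(z)=(z+A_\e)^{-1}$. Following \cite{PR}, let
\[\bar V:=\{u\in V:\nabla_yu=0\},\]
let $\bar H$ be the closure of $\bar V$ in $H$, and let $P$ be the orthogonal projection onto $\bar H$. The restriction of $a_\e$ to $\bar V$ does not depend on $\e$ and defines a self-adjoint operator $\bar A\geq0$ in $\bar H$. We put
\[S_0(t)=e^{-t\bar A}P,\qquad R_0(z)=(z+\bar A)^{-1}P,\qquad D_\e(t)=S_\e(t)-S_0(t),\]
and we abbreviate $R_\e:=R_\e(1)$ for $\e\in[0,1]$.

The next lemma is a case of the monotone convergence of forms \cite{Si}; see also \cite{PR}. We include its short proof.

\begin{Lemma}\label{strong}
We have $R_0\leq R_\e\leq R_1\leq\e^{-2}R_\e$. Moreover, for $f\in H$ and $0<\tau<T$,
\[\lim_{\e\to0}\sup_{t\in[\tau,T]}|D_\e(t)f|_H=0.\]
\end{Lemma}

\begin{proof}
The inequalities follow from
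\begin{equation}\label{var}
\langle R_\e f,f\rangle_H=\sup_{0\neq v\in V}\frac{\langle f,v\rangle_H^2}{|v|_H^2+a_\e(v)}
\end{equation}
and from the same formula for $R_0$, where $V$ is replaced by $\bar V$. The family $R_\e f$ is bounded in $V$ and its $y$-gradient tends to zero. Every weak limit point therefore lies in $\bar V$, and testing against $\bar V$ identifies it with $R_0f$. Since $0\leq R_\e-R_0\leq1$, the convergence is strong in $H$.

Now $S_\e(t)=\varphi_t(R_\e)$ for $\e\in[0,1]$, where $\varphi_t(s)=e^{t-t/s}$ and $\varphi_t(0)=0$. The set $\{\varphi_t:t\in[\tau,T]\}$ is compact in $C([0,1])$, so the claim follows by polynomial approximation.
\end{proof}

\begin{Remark}{\em
Suppose that $G$ satisfies the assumptions of \cite{CF}. By \cite[Corollary 5.3]{CF}, $S_\e(t)$ converges strongly to the transition semigroup of the diffusion on $\Gamma$, lifted to $G$. This semigroup must then be $S_0(t)$, and $P$ is the average over the components of the vertical sections. Hence the process $\bar u$ defined below is exactly the solution of the SPDE on the graph studied in \cite{CF,CH}.}
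\end{Remark}

\subsection{A maximal inequality}

The following estimate is a simple instance of the bounds for chaos processes of Krahmer, Mendelson and Rauhut \cite{KMR}. We prove it in the form we need.

\begin{Lemma}\label{maximal}
Let $X(t)=\int_0^tK(t-s)\,dW(s)$, where $\int_0^T\|K(t)\|_2^2\,dt\leq m^2<\infty$. Suppose that, for all unit vectors $f\in H$ and all $s,t\in[0,T]$,
\[\E\langle X(t),f\rangle_H^2\leq\sigma^2,\qquad\E\langle X(t)-X(s),f\rangle_H^2\leq\Lambda^2|t-s|.\]
Then $X$ has a continuous version and, for $p\geq1$,
\[\Big(\E\sup_{t\in[0,T]}|X(t)|_H^p\Big)^{1/p}\leq c\Big(m+\sigma\sqrt{\log(e+\Lambda/\sigma)}\Big).\]
One may always take $\sigma=m$.
\end{Lemma}

\begin{proof}
Assume first that $X$ takes values in a finite-dimensional subspace, so that it is continuous by Kolmogorov's criterion. The variable $X(t)$ is the image of the white noise of $L^2(0,T;H)$ under an operator $M_t$ with
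\[\|M_t\|_2\leq m,\qquad\|M_t\|\leq\sigma,\qquad\|M_t-M_s\|\leq\Lambda|t-s|^{1/2}.\]
For independent standard normal variables $\gamma_i$, Bernstein's inequality gives
\[\Big\|\sum_i\alpha_i(\gamma_i^2-1)\Big\|_{L^q(\Omega)}\leq c\big(\sqrt q\,\|\alpha\|_{\ell^2}+q\,\|\alpha\|_{\ell^\infty}\big).\]
We apply it to the eigenvalues of $M_t^\star M_t$ and of
\[M_t^\star M_t-M_s^\star M_s=M_t^\star(M_t-M_s)+(M_t-M_s)^\star M_s.\]
For $Z(t):=|X(t)|_H^2-\E|X(t)|_H^2$ this yields
\begin{align*}
\|Z(t)\|_{L^q(\Omega)}&\leq c(\sqrt q\,m+q\sigma)\,\sigma,\\
\|Z(t)-Z(s)\|_{L^q(\Omega)}&\leq c(\sqrt q\,m+q\sigma)\,\Lambda|t-s|^{1/2}.
\end{align*}
The $L^p$ norm of the maximum of $2^n+1$ random variables is at most $c$ times the largest of their $L^{n+p}$ norms. Let $n_0\geq1$ be the least integer with $\Lambda2^{-n_0/2}\leq\sigma$. Chaining along the dyadic grids of $[0,T]$, starting from level $n_0$, we get
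\[\Big\|\sup_{t\in[0,T]}|Z(t)|\Big\|_{L^p(\Omega)}\leq c\sum_{n\geq n_0}(\sqrt n\,m+n\sigma)\,\sigma\,2^{(n_0-n)/2}\leq c\,(m^2+n_0\sigma^2),\]
which is the required bound.

In general, let $\pi_k$ be finite rank projections increasing to the identity. The bound just proved, applied to $(\pi_k-\pi_j)X$ with $m=\sigma=(\int_0^T\|(\pi_k-\pi_j)K\|_2^2\,dt)^{1/2}$, shows that $\pi_kX$ is a Cauchy sequence in $L^p(\Omega;C([0,T];H))$. We conclude by letting $k\to\infty$.
\end{proof}

If $K(t)=S_\e(t)Q$ with $\e\in[0,1]$, the spectral theorem gives
\[\E\langle X(t+h)-X(t),f\rangle_H^2\leq\|Q\|^2\Big(h+\sup_{\la>0}\frac{(1-e^{-\la h})^2}{2\la}\Big)\leq2\|Q\|^2h.\]
So for such a kernel, and for the difference of two such kernels, we can take
\begin{equation}\label{Lambda}
\Lambda=3\|Q\|.
\end{equation}

\subsection{The two equations}

Let $B(u)=b\circ u$. This map is Lipschitz continuous in $H$ and preserves $\bar V$, hence also $\bar H$. For $u_0\in H$, the mild solutions of \eqref{intro1} and of the limiting equation are defined by
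\begin{align}
u_\e(t)&=S_\e(t)u_0+\int_0^tS_\e(t-s)B(u_\e(s))\,ds+w_\e(t),\label{mild}\\
\bar u(t)&=S_0(t)u_0+\int_0^tS_0(t-s)B(\bar u(s))\,ds+\bar w(t),\label{mildbar}
\end{align}
where
\[w_\e(t)=\int_0^tS_\e(t-s)Q\,dW(s),\qquad\bar w(t)=\int_0^tS_0(t-s)Q\,dW(s).\]
By the spectral theorem,
\begin{equation}\label{cov}
c^{-1}R_\e\leq\int_0^TS_\e(t)^2\,dt\leq c\,R_\e,\qquad\e\in[0,1].
\end{equation}
In view of Lemma \ref{strong}, for any given $\e\in(0,1]$ and $T>0$ the variable $w_\e(T)$ exists in $H$ if and only if
\begin{equation}\label{Q}
\Tr[Q^\star R_1Q]<\infty,
\end{equation}
which is \eqref{intro3}. In this case $w_\e$ and $\bar w$ belong to $L^p(\Omega;C([0,T];H))$, by Lemma \ref{maximal}. The usual fixed point argument \cite{DPZ} then gives unique adapted solutions of \eqref{mild} and \eqref{mildbar} in the same space.

\section{A corrector estimate}\label{sec3}

In this section and the next, $G\subset\R^2$ is a bounded Lipschitz domain: near each boundary point, after a rotation, it is the region above a Lipschitz graph. We first show that, in a thin vertical strip, $G$ can be cut into finitely many pieces whose sections are monotone in $x$.

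\begin{Lemma}\label{geometry}
For every $x_0\in\R$ there are a bounded open interval $I\ni x_0$, points $s_0<\dots<s_n$, signs $\iota_1,\dots,\iota_n\in\{+1,-1\}$, a number $r_0>0$ and a function $\beta\in C_c^\infty(s_0,s_n)$ with the following properties. Set $\Sigma=[s_0,s_n]$, $K_j=[s_{j-1},s_j]$ and
\[Y(x,s)=s+(x-x_0)\beta(s),\qquad\Theta(x,s)=(x,Y(x,s)),\]
\[F(x)=\{s\in\Sigma:\Theta(x,s)\notin G\}.\]
\begin{enumerate}
\item[(a)] We have $\bar G\subset\R\times(s_0,s_n)$, and $J:=\pa_sY\in[1/2,2]$ on $I\times\Sigma$.
\item[(b)] The intervals $\Delta_j=\Sigma\cap[s_j-r_0,s_j+r_0]$ are disjoint. Each of them is either contained in $F(x)$ for all $x\in I$, or disjoint from $F(x)$ for all $x\in I$.
\item[(c)] If $x,x'\in I$ and $\iota_j(x'-x)\geq0$, then $F(x')\cap K_j\subset F(x)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $z\in\pa G$, let $\mathcal C(z)$ be the set of vectors $e$ such that $z'+te'\in G$ for all $z'\in\bar G$ close to $z$, all $e'$ close to $e$ and all small $t>0$. This is an open convex cone, and it is nonempty because $G$ is Lipschitz. The relation $e\in\mathcal C(z)$ is open in $(z,e)\in\pa G\times\R^2$, and it implies
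\begin{equation}\label{cone}
z+te\in G,\qquad z-te\notin\bar G,\qquad\text{for small }t>0.
\end{equation}

Let $Z=\{s:(x_0,s)\in\pa G\}$, and let $Z^\pm$ consist of those $s\in Z$ for which $\mathcal C(x_0,s)$ contains a vector $\pm(1,\beta)$. These two sets are relatively open and cover $Z$. If $s$ lies in a nondegenerate interval contained in $Z$, then by \eqref{cone} the cone $\mathcal C(x_0,s)$ contains no vertical vector, so by convexity $s\notin Z^+\cap Z^-$. It follows that every connected component of $Z$ is contained in $Z^+$ or in $Z^-$. It is therefore contained in an open interval, with endpoints outside $Z$, whose intersection with $Z$ lies in $Z^+$ or in $Z^-$.

We extract a finite subcover of $Z$ and add two distant points to the endpoints of its intervals. This gives points $s_j\notin Z$ and signs $\iota_j$ with $Z\cap K_j\subset Z^{\iota_j}$ and $\bar G\subset\R\times(s_0,s_n)$. By convexity, a partition of unity produces $\beta$ such that $\iota_j(1,\beta(s))\in\mathcal C(x_0,s)$ for all $s\in Z\cap K_j$.

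If $I$ and $r_0$ are small, then (a) holds and $\Theta(I\times\Delta_j)$ does not meet $\pa G$, which gives (b). By compactness, for small $I$ we also have $\iota_j(1,\beta(s))\in\mathcal C(\Theta(x,s))$ whenever $(x,s)\in I\times K_j$ and $\Theta(x,s)\in\pa G$. By \eqref{cone}, the segment $x\mapsto\Theta(x,s)$, followed in the direction $\iota_j$, cannot have a first exit point from $G$. This is (c).
\end{proof}

We choose smooth functions $\zeta^+,\zeta^-\geq0$ on $\Sigma$ such that $\zeta^++\zeta^-=1$ and $\zeta^{\iota_j}=1$ on $K_j\setminus\bigcup_i\Delta_i$. By (b) and (c), for $x,x'\in I$,
\begin{equation}\label{rays}
s\in F(x),\quad\zeta^\pm(s)\neq0,\quad\pm(x-x')\geq0\qquad\Longrightarrow\qquad s\in F(x').
\end{equation}

Given $q,g\in H$, we define
\[\ell(v):=\int_G(g\,v-q\,\pa_xv),\qquad v\in V.\]
We call the pair $(q,g)$ {\em balanced} if $\pa_yq=0$ in $G$ and $\ell$ vanishes on $\bar V$. On a graph, this means that $q$ is a flux with source $g$ which obeys Kirchhoff's law at the vertices.

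\begin{Lemma}\label{local}
Let $I$ be as in Lemma \ref{geometry} and let $0<\e\leq h\leq1$. Let $I'$ be an interval of length $2h$ whose $3h$-neighborhood lies in $I$, and let $I''$ be its $h$-neighborhood. If $(q,g)$ is balanced and vanishes for $x\notin I'$, then for every $v\in V$
\[|\ell(v)|\leq c\sqrt{\e h}\,|g|_H\Big(\int_{G\cap(I''\times\R)}|\pa_xv|^2+\e^{-2}|\pa_yv|^2\Big)^{1/2},\]
where $c$ depends only on the objects in Lemma \ref{geometry}.
\end{Lemma}

\begin{proof}
We put
\[M=\sqrt h\,|g|_H,\qquad\hat q=q\circ\Theta,\qquad\tilde q=J\hat q,\qquad\hat g=J\,g\circ\Theta,\qquad\hat v=v\circ\Theta,\]
and we extend $\hat q$, $\tilde q$ and $\hat g$ by zero to $\R\times\Sigma$. The change of variables gives
\begin{equation}\label{change}
\ell(v)=\iint(\hat g\,\hat v-\tilde q\,\pa_x\hat v)+\iint\beta\,\hat q\,\pa_s\hat v.
\end{equation}
For a.e. $x$, the function $\hat q(x,\cdot)$ vanishes on $F(x)$ and is constant on each component of $\Sigma\setminus F(x)$. Hence, if $K$ is $\Sigma$ or one of the $K_j$, and $\omega\in H^1(K)$ vanishes on $F(x)\cap K$, then
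\begin{equation}\label{parts}
\int_K\hat q(x,s)\,\omega'(s)\,ds=\big[\hat q(x,\cdot)\,\omega\big]_{\pa K}.
\end{equation}

\medskip
{\em Step 1.} We construct a stream function $\psi$ which vanishes outside the domain. Define
\[\Psi(x,s)=\int_{s_0}^s\tilde q(x,s')\,ds',\qquad\Phi^+(x,s)=-\int_{-\infty}^x\int_{s_0}^s\hat g,\qquad\Phi^-(x,s)=\int_x^{\infty}\int_{s_0}^s\hat g,\]
and
\[\Phi=\zeta^+\Phi^++\zeta^-\Phi^-,\qquad\phi=\pa_s\Phi,\qquad\psi=\Phi-\Psi.\]
Then
\begin{equation}\label{phi}
\pa_x\phi=-\hat g,\qquad|\phi(x,s)|\leq c\,m(s),\qquad\|m\|_{L^2(\Sigma)}\leq cM,
\end{equation}
where $m(s):=\int|\hat g(x,s)|\,dx+\iint|\hat g|$.

Let $x_1\in I$ be a Lebesgue point of $\tilde q:\R\to L^2(\Sigma)$, and let $s\in F(x_1)$ with $\zeta^+(s)\neq0$. By \eqref{rays}, for every $\eta\in C_c^\infty(I\cap(-\infty,x_1))$ the function $\hat v(x,s')=\eta(x)1_{\{s'<s\}}$ corresponds to an element of $\bar V$. Inserting it in \eqref{change}, we find that $\pa_x\Psi(\cdot,s)=\pa_x\Phi^+(\cdot,s)$ in the sense of distributions on $I\cap(-\infty,x_1)$. Both functions vanish to the left of $I'$, so they agree a.e. on this interval, and therefore at the Lebesgue point $x_1$. In the same way, $\Psi(x_1,s)=\Phi^-(x_1,s)$ if $s\in F(x_1)$ and $\zeta^-(s)\neq0$. Consequently,
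\begin{equation}\label{vanish}
\psi(x,\cdot)=0\ \text{ on }F(x),\qquad\text{for a.e. }x\in I.
\end{equation}
Taking $K=\Sigma$ and $\omega=\psi(x,\cdot)$ in \eqref{parts} gives $\int_\Sigma J\hat q^2\,ds=\int_\Sigma\hat q\,\phi\,ds$. Since $\hat q(x,\cdot)$ is constant on each $\Delta_j$, we deduce that, for a.e. $x$,
\begin{equation}\label{qbound}
\|\hat q(x,\cdot)\|_{L^2(\Sigma)}+\max_j|\hat q(x,s_j)|\leq cM.
\end{equation}

\medskip
{\em Step 2.} We claim that, for every $j$ and every $|t|\leq h$,
\begin{equation}\label{BV}
\int_{I''}|\psi(x+t,s_j)-\psi(x,s_j)|\,dx\leq cM|t|.
\end{equation}
It is enough to show that $\psi(\cdot,s_j)$ agrees a.e. on $I$ with a function whose total variation is at most $cM$.

If $\Delta_j\subset F(x)$, this follows from \eqref{vanish}. Otherwise, let $(\alpha_-(x),\alpha_+(x))$ be the component of $\Sigma\setminus F(x)$ which contains $s_j$. On this interval $\Psi(x,\cdot)$ is an affine function of $Y(x,\cdot)$, and at its endpoints $\Psi=\Phi$. Thus, for a.e. $x$,
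\[\Psi(x,s_j)=(1-\vartheta(x))\,\Phi(x,\alpha_-(x))+\vartheta(x)\,\Phi(x,\alpha_+(x)),\]
where
\[\vartheta(x)=\frac{Y(x,s_j)-Y(x,\alpha_-(x))}{Y(x,\alpha_+(x))-Y(x,\alpha_-(x))}.\]
The denominator is at least $r_0$.

By (c), $\alpha_-$ is the maximum, and $\alpha_+$ is the minimum, of at most $n$ monotone functions with values in $\Sigma$. So, for every nondecreasing function $\mu$, the total variation of $\mu\circ\alpha_\pm$ is at most $n(\mu(s_n)-\mu(s_0))$. The choice $\mu(s)=s$ shows that $\vartheta$ has total variation at most $c$. For $\mu(s)=\int_{s_0}^sm$ and $x<x'$, we have
\[|\Phi(x,s)-\Phi(x',s')|\leq c\,|\mu(s)-\mu(s')|+\int_x^{x'}\int_\Sigma|\hat g|.\]
Hence $\Phi(\cdot,\alpha_\pm(\cdot))$ and $\Phi(\cdot,s_j)$ have total variation at most $cM$. As $|\Phi|\leq cM$, the claim follows.

\medskip
{\em Step 3.} We claim that, for $|t|\leq h$,
\begin{equation}\label{besov}
\int_\R\|\psi(x+t,\cdot)-\psi(x,\cdot)\|_{H^1(\Sigma)}^2\,dx\leq cM^2|t|.
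\end{equation}
Fix $j$ and $t\in(0,h]$. For $x\in I''$, we mark with an asterisk the functions evaluated at $x^*=x+\iota_jt$. By (c) and \eqref{vanish}, $\psi^*-\psi$ vanishes on $F(x^*)\cap K_j$. Since $\pa_s\psi=\phi-\tilde q$, formula \eqref{parts} at $x^*$ can be written as
\[\int_{K_j}\frac{(\tilde q^*-\tilde q)^2}{2J^*}\,ds=\int_{K_j}\frac{\tilde q^2-(\tilde q^*)^2}{2J^*}\,ds+\int_{K_j}\hat q^*(\phi^*-\phi)\,ds-\big[\hat q^*(\psi^*-\psi)\big]_{\pa K_j}.\]
We integrate over $x\in I''$; outside $I''$ both $\tilde q$ and $\tilde q^*$ vanish. After a translation, the first term on the right becomes $\frac12\iint\tilde q^2(1/J^*-1/J)$, which is at most $c\,tM^2$ by \eqref{qbound}. By \eqref{phi} and \eqref{qbound}, the second term is at most
\[cM\,t\int\|\hat g(x,\cdot)\|_{L^2(\Sigma)}\,dx\leq c\,tM^2.\]
The third term is at most $c\,tM^2$, by \eqref{qbound} and \eqref{BV}. Summing over $j$, we obtain
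\[\iint|\tilde q(x+t,s)-\tilde q(x,s)|^2\leq c\,tM^2.\]
Moreover, $\iint|\phi(x+t,s)-\phi(x,s)|^2\leq t^2\iint\hat g^2\leq c\,tM^2$. Since $\psi(x,s_0)=0$, this proves \eqref{besov}.

\medskip
{\em Conclusion.} Define
\[\psi_\e(x,s)=\frac1\e\int_0^\e\big[\zeta^+(s)\,\psi(x-t,s)+\zeta^-(s)\,\psi(x+t,s)\big]\,dt.\]
By \eqref{rays} and \eqref{vanish}, $\psi_\e(x,\cdot)$ vanishes on $F(x)$ for $x\in I''$. By \eqref{besov}, we have, in the norm of $L^2(I''\times\Sigma)$,
\begin{equation}\label{corr}
\|\psi-\psi_\e\|+\|\pa_s(\psi-\psi_\e)\|+\e\,\|\pa_x\psi_\e\|\leq c\sqrt\e\,M.
\end{equation}

By density we may assume $v\in C^\infty(\R^2)$. Take $\chi\in C_c^\infty(I'')$ with $0\leq\chi\leq1$, $\chi=1$ on $I'$ and $|\chi'|\leq c/h$. The first integral in \eqref{change} does not change if $\hat v$ is replaced by $\chi\hat v$. By \eqref{phi}, it is therefore equal to
\begin{align*}
\iint\pa_s\psi\;\pa_x(\chi\hat v)={}&\iint\chi\,\pa_s(\psi-\psi_\e)\,\pa_x\hat v\\
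&+\iint\big[\chi\,\pa_x\psi_\e-\chi'(\psi-\psi_\e)\big]\,\pa_s\hat v.
\end{align*}
Here we have integrated by parts, using that $\psi$ and $\psi_\e$ vanish at $s_0$ and $s_n$.

The coefficients of $\pa_x\hat v$ and $\pa_s\hat v$ vanish a.e. outside $\Theta^{-1}(G)$, because a weak derivative vanishes a.e. on the zero set of the function. By \eqref{corr}, and since $h\geq\e$, their $L^2$ norms are at most $c\sqrt\e\,M$ and $cM/\sqrt\e$, respectively. In the second integral of \eqref{change}, the coefficient of $\pa_s\hat v$ has norm at most $cM$, by \eqref{qbound}. Finally, $|\pa_x\hat v|\leq c\,|\nabla v|\circ\Theta$ and $|\pa_s\hat v|\leq2\,|\pa_yv|\circ\Theta$, and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

A partition of unity in $x$ removes the condition on the support.

\begin{Theorem}\label{corrector}
If $(q,g)$ is balanced and $0<\e\leq h\leq1$, then
\[|\ell(v)|\leq c\sqrt{\e h}\,\big(|g|_H+h^{-1}|q|_H\big)\,a_\e(v)^{1/2},\qquad v\in V.\]
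\end{Theorem}

\begin{proof}
Cover the projection of $\bar G$ on the $x$-axis by finitely many of the intervals $I$. There is $h_0\in(0,1]$ such that every interval of length $8h_0$ which meets this projection lies in one of them.

Suppose $h\leq h_0$, and let $\{\chi_k(x)\}$ be a smooth partition of unity with $\chi_k$ supported in $[(k-1)h,(k+1)h]$ and $|\chi_k'|\leq c/h$. The functional $v\mapsto\ell(\chi_kv)$ vanishes on $\bar V$ and corresponds to the pair $(\chi_kq,\ \chi_kg-\chi_k'q)$. We apply Lemma \ref{local} to each of these pairs and sum over $k$, using the Cauchy--Schwarz inequality and the bounded overlap of the intervals $I''$.

If $h>h_0$, we apply this result to $(h_0\e,h_0h)$ and use $a_{h_0\e}\leq h_0^{-2}a_\e$.
\end{proof}

\section{The semigroup associated with the operator $A_\e$}\label{sec4}

We begin with a bound on the eigenvalues which is uniform in $\e$.

\begin{Lemma}\label{eigen}
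For $\e\in[0,1]$, $n\geq1$ and $t\in(0,T]$,
\[\mu_n(R_\e)\leq c\Big(\frac1{n^2}+\frac\e n\Big),\qquad\Tr S_\e(t)\leq c\Big(\frac1{\sqrt t}+\frac\e t\Big).\]
\end{Lemma}

\begin{proof}
Since $R_0\leq R_\e$, we may assume $\e>0$. Take a grid of closed squares of small side $h$, and let $G^h$ be the union of those contained in $G$. In a Lipschitz chart, a translation of length $ch$ along the axis moves the points of $G\setminus G^h$ into $G^h$, along segments contained in $G$. Integrating along these segments, we get
\begin{equation}\label{strip}
|u|_H^2\leq c\int_{G^h}u^2+c\,h^2a_1(u),\qquad u\in V.
\end{equation}

At most $c/h$ squares meet $\pa G$, and one of them lies on top of each maximal vertical stack of squares of $G^h$. Hence $G^h$ can be cut into at most $c(1/h+\e/h^2)$ rectangles of width $h$ and height at most $h/\e$. If $u$ has zero mean on each of them, the Poincar\'e inequality and \eqref{strip} give $|u|_H^2\leq c\,h^2a_\e(u)$. By the min-max principle, $\mu_n(R_\e)\leq c\,h^2$ whenever $n>c(1/h+\e/h^2)$.

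For large $n$, the first bound follows by taking for $h$ a large multiple of $1/n+\sqrt{\e/n}$; for bounded $n$ it is trivial. It gives $\Tr S_\e(t)\leq e^t\sum_n(e^{-tn^2/c}+e^{-tn/(c\e)})$, which implies the second bound.
\end{proof}

The next theorem contains \eqref{intro5} and everything else we need about the two semigroups.

\begin{Theorem}\label{semigroup}
Let $C_\e:=\int_0^TD_\e(t)^2\,dt$. For $\e\in(0,1]$, $t\in(0,T]$ and $n\geq1$,
\begin{equation}\label{three}
\|D_\e(t)\|\leq\frac{c\,\e}{\sqrt t},\qquad\|D_\e(t)\|_2^2\leq\frac{c\,\e}t,\qquad\mu_n(C_\e)\leq\frac{c\,\e^2}{1+\e n}.
\end{equation}
\end{Theorem}

\begin{proof}
We complexify the spaces, keeping $a_\e(u,v)$ bilinear and writing $a_\e(v)$ for $a_\e(v,\bar v)$. Let $z$ belong to the sector
\[\mathcal S=\{z\in\mathbb C:|z|\geq1,\ |\arg z|\leq3\pi/4\},\]
where $|z+\la|\geq c^{-1}(|z|+\la)$ for all $\la\geq0$.

\medskip
{\em Step 1.} We estimate the defect of the limiting resolvent. For $f\in H$ put $u=R_0(z)f$. The pair $(q,g)=(\frac12\pa_xu,\ f-zu)$ is balanced, and $g=f-Pf+\bar Au$. Denote the corresponding functional by $\ell_f$, and let $N(f)$ be the least constant such that $|\ell_f(v)|\leq N(f)\,a_\e(v)^{1/2}$ on $V$. Then $N$ is a seminorm.

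For $j\geq0$, let $f_j$ be the spectral component of $Pf$ on which $2^j\leq1+\bar A<2^{j+1}$. If $2^j\leq\e^{-2}$, Theorem \ref{corrector} with $h=2^{-j/2}$ gives
\[N(f_j)\leq c\sqrt\e\,\frac{2^{3j/4}}{|z|+2^j}\,|f_j|_H.\]
For the remainder $f-\sum_{2^j\leq\e^{-2}}f_j$ we have $|g|_H\leq c|f|_H$ and $|q|_H\leq c\,\e|f|_H$, and we use Theorem \ref{corrector} with $h=\e$. Altogether, with $k(s):=s^{1/4}/(1+s)$,
\begin{equation}\label{N}
N(f)\leq c\,\e|f|_H+c\sqrt\e\,|z|^{-1/4}\sum_{j\geq0}k(2^{-j}|z|)\,|f_j|_H.
\end{equation}
Note that
\begin{equation}\label{schur}
\sup_{s>0}\sum_{j\geq0}k(2^{-j}s)<\infty,\qquad\int_0^\infty k(s)\,\frac{ds}s<\infty.
\end{equation}
In particular, $N(f)\leq c\sqrt\e\,|z|^{-1/4}|f|_H$ when $|z|\leq\e^{-2}$.

\medskip
{\em Step 2.} We compare the resolvents by a duality argument of Aubin--Nitsche type. The function $e_f:=R_\e(z)f-R_0(z)f$ satisfies
\[z\int_Ge_f\,v+a_\e(e_f,v)=\ell_f(v),\qquad v\in V.\]
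The choice $v=\overline{e_f}$ gives $a_\e(e_f)^{1/2}\leq cN(f)$. For $f'\in H$ we choose $v=R_\e(z)f'$. Since $\ell_f$ vanishes on $\bar V$, we get
\[\Big|\int_Ge_f\,f'\Big|=|\ell_f(R_\e(z)f')|=|\ell_f(e_{f'})|\leq c\,N(f)N(f').\]
By Step 1, for $|z|\leq\e^{-2}$ this yields
\begin{equation}\label{res}
|e_f|_H\leq c\,\e^{3/2}|z|^{-1/4}|f|_H+c\,\e\,|z|^{-1/2}\sum_{j\geq0}k(2^{-j}|z|)\,|f_j|_H.
\end{equation}
For $|z|>\e^{-2}$ we use the trivial bound $|e_f|_H\leq c|f|_H/|z|$. In both cases,
\begin{equation}\label{resnorm}
\|R_\e(z)-R_0(z)\|\leq c\,\e\,|z|^{-1/2},\qquad z\in\mathcal S.
\end{equation}

\medskip
{\em Conclusion.} The first bound in \eqref{three} follows from \eqref{resnorm} and the formula
\[D_\e(t)=\frac1{2\pi i}\int_{\pa\mathcal S}e^{tz}\big(R_\e(z)-R_0(z)\big)\,dz.\]
The second follows from the first and Lemma \ref{eigen}, because
\[\|D_\e(t)\|_2^2\leq\|D_\e(t)\|\big(\Tr S_\e(t)+\Tr S_0(t)\big)\leq c\min\Big(1,\frac\e{\sqrt t}\Big)\Big(\frac1{\sqrt t}+\frac\e t\Big).\]

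For the third, we use Plancherel's theorem on the line $z=1+i\omega$, together with \eqref{res}, \eqref{schur} and the Cauchy--Schwarz inequality. This gives
\begin{align*}
\int_0^\infty e^{-2t}|D_\e(t)f|_H^2\,dt\leq{}&c\,|f|_H^2\Big(\int_{|z|\leq\e^{-2}}\frac{\e^3\,d\omega}{|z|^{1/2}}+\int_{|z|>\e^{-2}}\frac{d\omega}{|z|^2}\Big)\\
&+c\,\e^2\sum_j|f_j|_H^2\int_\R k(2^{-j}|z|)\,\frac{d\omega}{|z|}\ \leq\ c\,\e^2|f|_H^2.
\end{align*}
Thus $\|C_\e\|\leq c\,\e^2$, which settles the case $n\leq1/\e$. Next, $D_\e(t)^2\leq2S_\e(t)^2+2S_0(t)^2$, so by \eqref{cov} and Lemma \ref{strong}
\begin{equation}\label{dom}
C_\e\leq c\,R_\e.
\end{equation}
For $n>1/\e$, Lemma \ref{eigen} then gives $\mu_n(C_\e)\leq c\,\e/n$.
\end{proof}

\section{From the SPDE on $G$ to the SPDE on the graph}\label{sec5}

Subtract \eqref{mildbar} from \eqref{mild}. Since $S_\e(t)$ is a contraction and $B$ is Lipschitz continuous, Gronwall's lemma gives the pathwise bound
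\begin{equation}\label{gronwall}
\begin{aligned}
\sup_{t\in[\tau,T]}|u_\e(t)-\bar u(t)|_H\leq{}&\sup_{t\in[\tau,T]}|D_\e(t)u_0|_H+c\int_0^T|D_\e(t)u_0|_H\,dt\\
&+c\sup_{t\in[0,T]}\int_0^t|D_\e(t-s)B(\bar u(s))|_H\,ds\\
&+c\sup_{t\in[0,T]}|w_\e(t)-\bar w(t)|_H.
\end{aligned}
\end{equation}
The process $w_\e-\bar w$ has the form considered in Lemma \ref{maximal}, with $K=D_\e Q$ and $m^2=\Tr[Q^\star C_\e Q]$.

\subsection{The optimal condition on the noise}

\begin{Theorem}\label{general}
Let $G\subset\R^{d_1}\times\R^{d_2}$ be a nonempty open set of finite measure, let $b$ be Lipschitz continuous and let $Q\in\mathcal L(H)$. If \eqref{Q} holds, then for all $u_0\in H$, $p\geq1$ and $0<\tau<T$
\[\lim_{\e\to0}\E\sup_{t\in[\tau,T]}|u_\e(t)-\bar u(t)|_H^p=0.\]
If \eqref{Q} fails, there is no $\e\in(0,1]$ for which \eqref{intro1} has a mild solution in $H$.
\end{Theorem}

\begin{proof}
The last assertion was observed after \eqref{cov}. Assume \eqref{Q}. By Lemma \ref{strong}, the first two terms on the right of \eqref{gronwall} tend to zero. For any $\eta\in(0,T)$, the third term is at most
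\[c\,\eta\sup_{s\in[0,T]}|B(\bar u(s))|_H+c\int_0^T\sup_{t\in[\eta,T]}|D_\e(t)B(\bar u(s))|_H\,ds.\]
It therefore tends to zero in $L^p(\Omega)$, by Lemma \ref{strong} and dominated convergence.

Let $\{e_k\}$ be an orthonormal basis of $H$. By Lemma \ref{strong}, each term of the series
\[m^2=\sum_k\langle C_\e Qe_k,Qe_k\rangle_H\]
tends to zero. Inequality \eqref{dom} did not use the regularity of $G$, so the $k$-th term is at most $c\langle R_1Qe_k,Qe_k\rangle_H$, which is summable by \eqref{Q}. Hence $m\to0$. Lemma \ref{maximal}, with $\sigma=m$ and $\Lambda$ as in \eqref{Lambda}, shows that the last term in \eqref{gronwall} tends to zero in $L^p(\Omega)$.
\end{proof}

Condition \eqref{Q} does not require $Q$ to be compact. For instance, if $G$ is the unit square and $Q=P$, it reduces to $\sum_k(1+k^2\pi^2/2)^{-1}<\infty$.

\subsection{The optimal rate}

We use von Neumann's trace inequality: if $A\geq0$ is compact and $Q$ is compact with singular values $\la_n$, then $\Tr[Q^\star AQ]\leq\sum_n\la_n^2\,\mu_n(A)$.

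\begin{Theorem}\label{rate}
Let $G\subset\R^2$ be a bounded Lipschitz domain and let $b$ be Lipschitz continuous. Let $Q$ be compact, with singular values satisfying $\sum_n\la_n^2/n<\infty$. Then \eqref{Q} holds and, for all $\e\in(0,1]$, $u_0\in H$, $p\geq1$ and $0<\tau<T$,
\[\Big(\E\sup_{t\in[\tau,T]}|u_\e(t)-\bar u(t)|_H^p\Big)^{1/p}\leq c\,\rho_\e(Q)+c\,\e\Big(1+\frac{|u_0|_H}{\sqrt\tau}\Big).\]
Here $\rho_\e(Q)$ is defined in \eqref{rho}, and $c$ depends only on $G$, $b$, $p$ and $T$.
\end{Theorem}

\begin{proof}
By Lemma \ref{eigen}, $\Tr[Q^\star R_1Q]\leq c\sum_n\la_n^2/n<\infty$. By Theorem \ref{semigroup}, Lemma \ref{maximal} applies to $w_\e-\bar w$ with
\[m^2=c\,\e^2\sum_n\frac{\la_n^2}{1+\e n},\qquad\sigma^2=c\,\e^2\la_1^2,\qquad\Lambda=3\la_1,\]
since the variance of $\langle w_\e(t)-\bar w(t),f\rangle_H$ is at most $\la_1^2\langle C_\e f,f\rangle_H$. Thus the last term in \eqref{gronwall} has $L^p(\Omega)$ norm at most $c\,\rho_\e(Q)$.

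By the first bound in \eqref{three}, the other three terms add up to at most
\[c\,\e\Big(\frac{|u_0|_H}{\sqrt\tau}+1+\sup_{t\in[0,T]}|\bar u(t)|_H\Big).\]
Since $\Tr R_0<\infty$, Lemma \ref{maximal} bounds the norm of $\bar w$ in $L^p(\Omega;C([0,T];H))$ by $c\la_1$. By Gronwall's lemma, the norm of $\bar u$ in this space is at most $c(1+|u_0|_H+\la_1)$. As $\e\la_1\leq\rho_\e(Q)$, the proof is complete.
\end{proof}

For $r>2$, H\"older's inequality bounds the series in \eqref{rho} by $c_r\,\e^{-1+2/r}(\sum_n\la_n^r)^{2/r}$. This gives the rates for the classes of noise considered in \cite{CF} and \cite{CH}.

\begin{Corollary}\label{schatten}
In Theorem \ref{rate}, the error is $O(\e\sqrt{\log(e/\e)})$ if $Q$ is Hilbert--Schmidt. It is $O(\e^{1/2+1/r})$ if $\sum_n\la_n^r<\infty$ for some $r\in(2,\infty)$.
\end{Corollary}

We now show that these bounds cannot be improved.

\begin{Theorem}\label{sharp}
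Let $G\subset\R^2$ be a bounded Lipschitz domain, and take $b=0$, $u_0=0$ and $0<\tau<T$. There is $c_\tau=c_\tau(G,T)>0$ with the following property. For every nonincreasing sequence $\la_n\geq0$ with $\sum_n\la_n^2/n<\infty$ and every $\e\in(0,1]$, there is an operator $Q\geq0$ with singular values $\la_n$ such that
\begin{equation}\label{lower}
\E\sup_{t\in[\tau,T]}|u_\e(t)-\bar u(t)|_H^2\geq c_\tau\,\rho_\e(Q)^2.
\end{equation}
For a noise of rank one, and for $\la_n=n^{-\alpha}$ with $\alpha>0$, the operator $Q$ can be chosen independently of $\e$, the constant in the latter case depending also on $\alpha$.
\end{Theorem}

\begin{proof}
Fix a closed rectangle in $G$, with sides parallel to the axes and normalized coordinates $(x',y')\in[0,1]^2$. For $k,l\geq1$, let $f_{k,l}$ be the function $\sin(k\pi x')\sin(2l\pi y')$, extended by zero and normalized in $H$. These functions are orthonormal, belong to $V$ and are orthogonal to $\bar H$. Moreover, $a_\e(f_{k,l})\leq c(k^2+l^2\e^{-2})$.

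For $a\geq1$ there are at least $a^2/(4\e)$ pairs with $k\leq a/\e$ and $l\leq a$. So, if we list the functions as $f_1,f_2,\dots$ in increasing order of $k^2+l^2\e^{-2}$, then
\begin{equation}\label{energy}
a_\e(f_n)\leq c\,\e^{-2}(1+\e n).
\end{equation}
Let $Qf=\sum_n\la_n\langle f,f_n\rangle_Hf_n$. Then $\bar u=0$ and $u_\e=w_\e$. By Jensen's inequality, $\langle S_\e(t)f_n,f_n\rangle_H\geq e^{-ta_\e(f_n)}$, and therefore
\begin{equation}\label{lower1}
\E|w_\e(T)|_H^2=\sum_n\la_n^2\int_0^T|S_\e(t)f_n|_H^2\,dt\geq\frac{\e^2}c\sum_n\frac{\la_n^2}{1+\e n}.
\end{equation}

Next, consider the centered Gaussian variables $\langle w_\e(t_i),f_1\rangle_H$ at the times $t_i=\tau+i\e^2\in[\tau,T]$. The difference of any two of them contains an independent summand with variance
\[\int_0^{\e^2}|QS_\e(t)f_1|_H^2\,dt\geq\la_1^2\int_0^{\e^2}\langle S_\e(t)f_1,f_1\rangle_H^2\,dt\geq\frac{\la_1^2\e^2}c.\]
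By Sudakov's minoration \cite{LT}, the expected maximum of $N$ centered Gaussian variables with mutual $L^2$ distances at least $d$ is at least $c^{-1}d\sqrt{\log N}$. For small $\e$, the left side of \eqref{lower} is thus at least $c_\tau\la_1^2\e^2\log(e/\e)$. For $\e$ bounded away from zero, this already follows from \eqref{lower1}. This proves \eqref{lower}.

If we take instead $f_n=f_{n,1}$, then $Q$ does not depend on $\e$, and \eqref{energy} still holds for $n\leq1/\e$. We obtain \eqref{lower} with the series in \eqref{rho} restricted to $n\leq1/\e$. For the sequences in the last assertion, this changes the series only by a bounded factor.
\end{proof}

In particular, the logarithm in Corollary \ref{schatten} is needed even for a noise of rank one. The choice $\la_n=n^{-\alpha}$, with $1/r<\alpha<1/2$, gives an error of exact order $\e^{1/2+\alpha}$, so the exponent $1/2+1/r$ cannot be increased.

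\begin{Remark}\label{slow}{\em
Without any regularity of $\pa G$ there is no rate. Let $\omega(\e)>0$ tend to zero with $\e$. We construct a bounded connected open set $G\subset\R^2$ and a noise of rank one such that, for $b=0$ and $u_0=0$,
\[\limsup_{\e\to0}\ \omega(\e)^{-2}\,\E|u_\e(T)-\bar u(T)|_H^2=\infty.\]

Let $I_k\subset(0,1)$ be an open interval of length at most $4^{-k}$ around the $k$-th rational number of $(0,1)$, and set
\[G=\big((0,1)\times((-1,0)\cup(0,1))\big)\cup\bigcup_k\big(I_k\times\{0\}\big).\]
An element of $\bar V$ is given by two continuous functions of $x$ which agree on a dense set. Hence $f=2^{-1/2}\operatorname{sign}y$ is orthogonal to $\bar H$. If $Q$ is the projection onto $f$, then $\bar u=0$ and, by \eqref{cov}, $\E|u_\e(T)|_H^2\geq c^{-1}\langle R_\e f,f\rangle_H$.

We choose the intervals inductively. Given $I_1,\dots,I_n$, take a smooth $\eta_n:[0,1]\to[0,1]$ which vanishes on them and satisfies $\int_0^1\eta_n\geq1/2$. Put $\Lambda_n=1+\|\eta_n'\|_\infty^2$, and choose $\e_n\leq1/n$, decreasing in $n$, with $n\Lambda_n\,\omega(\e_n)^2\leq1$. Since points of the plane have zero capacity, we can choose $I_{n+1}$ and a smooth $\varphi_{n+1}\geq0$, equal to one near $I_{n+1}\times\{0\}$, with $\|\varphi_{n+1}\|_{H^1(\R^2)}\leq2^{-n-1}\e_n$. The function
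\[v_n=f\,\eta_n\Big(1-\sum_{k>n}\varphi_k\Big)^+\]
belongs to $V$, and it satisfies $|v_n|_H^2+a_{\e_n}(v_n)\leq c\Lambda_n$ and $\langle f,v_n\rangle_H\geq1/2-o(1)$. By \eqref{var}, $\langle R_{\e_n}f,f\rangle_H\geq c^{-1}n\,\omega(\e_n)^2$ for large $n$.}
\end{Remark}

\section{From smoothed white noise on $G$ to white noise on the graph}\label{sec6}

Let $G\subset\R^2$ be a bounded Lipschitz domain. By Lemma \ref{eigen}, $\Tr R_0<\infty$, so the limiting equation is well posed when $Q$ is the identity. In this section we set
\[\bar w(t)=\int_0^tS_0(t-s)\,dW(s),\]
and we denote by $\bar u_\kappa$ the solution of \eqref{mildbar} with this noise and with the reaction term $b_\kappa$ of \eqref{bkappa}. Note that $b_0=b$.

In \eqref{mild} we take $Q=S_\e(\delta^2)$, where $\delta=\delta(\e)\in(0,1)$. In the channel $G_\e$, this is white noise smoothed by the Neumann heat kernel at length scale $\delta$. We assume that, as $\e\to0$,
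\begin{equation}\label{kappa}
\delta\to0,\qquad\e\log(1/\delta)\to\kappa\in[0,\infty].
\end{equation}

\begin{Theorem}\label{white}
Assume \eqref{kappa}. Let $b$ be Lipschitz continuous, $u_0\in H$ and $0<\tau<T$.
\begin{enumerate}
\item[(i)] If $\kappa=0$, then $\E\sup_{t\in[\tau,T]}|u_\e(t)-\bar u_0(t)|_H^p\to0$ for all $p\geq1$.
\item[(ii)] If $0<\kappa<\infty$, then for all $t>0$ and $f\in H$
\[\E\langle u_\e(t)-\bar u_\kappa(t),f\rangle_H^2\to0,\qquad\E|u_\e(t)-\bar u_\kappa(t)|_H^2\to\frac{\kappa|G|}{2\pi}.\]
In particular, $u_\e(t)$ has no limit in $L^2(\Omega;H)$.
\item[(iii)] If $\kappa=\infty$, then $\E\sup_{t\in[\tau,T]}|u_\e(t)|_H^2\to\infty$.
\end{enumerate}
\end{Theorem}

For $\kappa>0$ we need to isolate the part of the noise which has acted most recently. Put $\theta=\e^7$ and
\[\xi_\e(t)=\int_{(t-\theta)^+}^tS_\e(t-s+\delta^2)\,dW(s).\]
Let $k_\e$ be the kernel of $S_\e$. For $t\geq\theta$, $\xi_\e(t)$ is independent of the $\sigma$-field $\mathcal F_{t-\theta}$ generated by $W$ up to time $t-\theta$. Its value at a point $z\in G$ is a centered Gaussian variable with variance
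\[v_\e(z)=\int_0^\theta k_\e(2s+2\delta^2,z,z)\,ds.\]

\begin{Lemma}\label{variance}
If $0<\kappa<\infty$, then $v_\e\to\kappa/2\pi$ in $L^1(G)$. If $\kappa=\infty$, then $\int_Gv_\e\to\infty$.
\end{Lemma}

\begin{proof}
For small $\e$ we have $\delta^2\leq\theta$, so only the times $t\leq4\theta$ are involved. Moreover,
\begin{equation}\label{free}
\int_0^\theta\frac{\e\,ds}{2\pi(2s+2\delta^2)}=\frac\e{4\pi}\log\Big(1+\frac\theta{\delta^2}\Big)\to\frac\kappa{2\pi}.
\end{equation}
The Neumann kernel dominates the Dirichlet kernel of any square contained in $G$, while Dirichlet kernels are dominated by the kernel of the whole plane \cite{Ou}. The latter equals $\e/(2\pi t)$ on the diagonal. Since $\theta/\e^2\to0$, the explicit formula for a square centered at $z$ gives
\[k_\e(t,z,z)\geq(1-o(1))\,\frac\e{2\pi t},\qquad\text{uniformly in }t\leq4\theta.\]
So $\liminf v_\e(z)\geq\kappa/2\pi$ for each $z\in G$, and Fatou's lemma settles the case $\kappa=\infty$.

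For $\kappa<\infty$, it remains to prove that $\limsup\int_Gv_\e\leq\kappa|G|/2\pi$. By \eqref{free}, this follows from
\begin{equation}\label{weyl}
\Tr S_\e(t)\leq(1+c\,\e)\,\frac{\e|G|}{2\pi t},\qquad t\leq4\theta.
\end{equation}
Let $U$ be the set of points of $G$ within distance $2\e^2$ of $\pa G$, and let $V'$ be the space of those $u\in V$ which vanish outside $U$. Choose Lipschitz functions $\chi_1$ and $\chi_2$ such that $\chi_1^2+\chi_2^2=1$, $|\nabla\chi_i|\leq c\,\e^{-2}$, $\chi_1$ has compact support in $G$, and $\chi_2=0$ outside $U$. The map $u\mapsto(\chi_1u,\chi_2u)$ sends $V$ into $H^1_0(G)\oplus V'$ and preserves the $L^2$ norm. The IMS localization formula gives
\[a_\e(u)\geq a_\e(\chi_1u)+a_\e(\chi_2u)-c\,\e^{-6}|u|_H^2.\]
By the min-max principle,
\[\Tr S_\e(t)\leq e^{ct\e^{-6}}\Big(\frac{\e|G|}{2\pi t}+\sum_ne^{-t\alpha_n}\Big),\]
where $\alpha_1\leq\alpha_2\leq\cdots$ are the eigenvalues of $a_\e$ on $V'$.

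For $h\leq\e^2$, at most $c\,\e^2/h^2$ squares of the grid in Lemma \ref{eigen} meet $U$. If $u\in V'$ has zero mean on those among them which lie in $G$, then \eqref{strip} and the Poincar\'e inequality give $|u|_H^2\leq c\,h^2a_\e(u)$. Hence $\alpha_n\geq n/(c\,\e^2)$ for $n\geq c\,\e^{-2}$, and
\[\sum_ne^{-t\alpha_n}\leq c\,\e^{-2}+\frac{c\,\e^2}t\leq\frac{c\,\e^2}t,\qquad t\leq4\e^7.\]
This proves \eqref{weyl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{white}]
Since $\|S_0(t)\|_2^2\leq c\,t^{-1/2}$, dominated convergence gives
\begin{equation}\label{shift}
\int_0^T\|S_0(t+\delta^2)-S_0(t)\|_2^2\,dt\to0.
\end{equation}

(i) The process $w_\e-\bar w$ has kernel $K(t)=D_\e(t+\delta^2)+S_0(t+\delta^2)-S_0(t)$. By \eqref{three} and \eqref{shift},
\[\int_0^T\|K(t)\|_2^2\,dt\leq c\,\e\log\frac{T+1}{\delta^2}+o(1)\to0.\]
We conclude from Lemma \ref{maximal} and \eqref{gronwall}, as in the proof of Theorem \ref{general}.

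\medskip
(ii) Write $\bar u=\bar u_\kappa$, $B_\kappa(u)=b_\kappa\circ u$ and $y_\e=u_\e-\xi_\e-\bar u$, and let $|\!|\!|\cdot|\!|\!|$ be the norm of $L^2(\Omega;H)$. Constants may now depend on $u_0$ and $\kappa$ as well. We have
\begin{equation}\label{y}
\begin{aligned}
y_\e(t)={}&D_\e(t)u_0+(w_\e-\xi_\e-\bar w)(t)+\int_0^tD_\e(t-s)B_\kappa(\bar u(s))\,ds\\
&+\int_0^tS_\e(t-s)\big[B(u_\e(s))-B_\kappa(\bar u(s))\big]\,ds.
\end{aligned}
\end{equation}
By \eqref{three}, the first and third terms have norm at most $c\,\e/\sqrt t$. By \eqref{three} and \eqref{shift}, uniformly in $t\leq T$,
\[|\!|\!|(w_\e-\xi_\e-\bar w)(t)|\!|\!|^2\leq\int_0^\theta\|S_0(s)\|_2^2\,ds+c\,\e\log\frac{T+1}\theta+o(1)\to0.\]

To treat the last term, we define, for $s\geq\theta$,
\[M_\e(s)=B\big(\bar u(s-\theta)+\xi_\e(s)\big)-\E\big[B\big(\bar u(s-\theta)+\xi_\e(s)\big)\,\big|\,\mathcal F_{s-\theta}\big].\]
At the point $z$, the conditional expectation is given by formula \eqref{bkappa} evaluated at $\bar u(s-\theta,z)$, with $v_\e(z)$ in place of $\kappa/2\pi$. Hence, if $L$ is the Lipschitz constant of $b$,
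\begin{align*}
|B(u_\e(s))-B_\kappa(\bar u(s))-M_\e(s)|_H\leq{}&L\,|y_\e(s)|_H+2L\,|\bar u(s)-\bar u(s-\theta)|_H\\
&+L\,\big|\sqrt{v_\e}-\sqrt{\kappa/2\pi}\big|_H.
\end{align*}
The last two terms tend to zero in $L^2(\Omega)$, uniformly in $s\in[\theta,T]$, by the continuity of $\bar u$ and Lemma \ref{variance}.

Moreover, $|\!|\!|M_\e(s)|\!|\!|^2\leq L^2\int_Gv_\e\leq c$. The variable $M_\e(s)$ is $\mathcal F_s$-measurable and has zero conditional mean given $\mathcal F_{s-\theta}$. So $S_\e(t-s)M_\e(s)$ and $S_\e(t-s')M_\e(s')$ are orthogonal in $L^2(\Omega;H)$ when $|s-s'|\geq\theta$, and
\[\E\Big|\int_\theta^tS_\e(t-s)M_\e(s)\,ds\Big|_H^2\leq c\,\theta.\]
For $s\leq\theta$, the bracket in \eqref{y} has norm at most $L|\!|\!|y_\e(s)|\!|\!|+c$. Collecting these bounds, we obtain
\[|\!|\!|y_\e(t)|\!|\!|\leq\frac{c\,\e}{\sqrt t}+o(1)+L\int_0^t|\!|\!|y_\e(s)|\!|\!|\,ds,\qquad t\in(0,T],\]
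with $o(1)$ uniform in $t$. By Gronwall's lemma, $|\!|\!|y_\e(t)|\!|\!|\to0$ for each $t>0$. Both limits in (ii) follow, because
\[\E\langle\xi_\e(t),f\rangle_H^2\leq\theta\,|f|_H^2,\qquad\E|\xi_\e(t)|_H^2=\int_Gv_\e\to\frac{\kappa|G|}{2\pi}.\]

\medskip
(iii) If $\theta<T-\tau$, then by \eqref{mild}
\[\xi_\e(T)=u_\e(T)-S_\e(\theta)u_\e(T-\theta)-\int_{T-\theta}^TS_\e(T-s)B(u_\e(s))\,ds.\]
Thus $|\xi_\e(T)|_H\leq c\,(1+\sup_{t\in[\tau,T]}|u_\e(t)|_H)$, and the claim follows from Lemma \ref{variance}.
\end{proof}

For example, if $b(u)=\sin u$ and $\delta=e^{-\kappa/\e}$, then the reaction term of the equation on the graph is $e^{-\kappa/4\pi}\sin u$.

\end{document}
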